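\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,sectsty}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\sectionfont{\large}
\subsectionfont{\normalsize}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\con}{\mathrm{Cap}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PATH}{\mathrm{PATH}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the recurrence of Markov chain traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
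\maketitle

\begin{abstract}
Benjamini and Hermon proved that if a transient irreducible Markov chain has a stationary measure, then the edges it crosses almost surely form a recurrent graph. Recurrence persists when edges are weighted by their crossing numbers, or by the expectations of these numbers. We give a short, self-contained proof which needs no stationary measure. The Green function of the chain killed on leaving a finite set, divided by the full Green function, has Dirichlet energy at most $1$ for the expected crossing numbers. This is seen by expanding a square, and recurrence follows in a few lines.
\end{abstract}

\section{Introduction}

In this note we give an elementary proof that the trace of a transient Markov chain, reversible or not, is a.s.\ a recurrent graph. For chains with a stationary measure this is the main theorem of Benjamini and Hermon \cite{BH}. The proof consists of one exact energy computation followed by one quadratic inequality.

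\medskip

We first fix the terminology. A \emph{network} $(G,c)$ is a connected graph $G=(V,E)$ on a countable vertex set, with loops permitted, together with weights $c(x,y)=c(y,x)$ that are positive on edges and zero on all other pairs. We require that $c_x:=\sum_y c(x,y)<\infty$ for every $x$, but degrees may be infinite. The network is \textbf{recurrent} if the walk that steps from $x$ to $y$ with probability $c(x,y)/c_x$ is recurrent. Unit weights give \emph{simple random walk} (\textbf{SRW}).

Let $\X=(X_n)_{n\ge 0}$ be a Markov chain with transition kernel $P$ on a countable set $V$, started at a state $o$. We write $\Pr_o$ and $\E_o$ for its law and expectation. The graph $G(\X)$ has vertex set $V$, with $x$ joined to $y$ whenever $P(x,y)+P(y,x)>0$. The crossing numbers and their means are
\[
N(x,y):=\bigl|\{n\ge 0:\{X_n,X_{n+1}\}=\{x,y\}\}\bigr|,
\qquad \Nb(x,y):=\E_o[N(x,y)].
\]
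The \emph{trace}, denoted by $\PATH$, consists of the visited states and the edges with $N>0$.

\begin{maintheorem}\label{thm:1}
For every transient irreducible Markov chain $\X$ on a countable state space, and every initial state $o$:
\begin{itemize}
\item[(i)] SRW on $\PATH$ is recurrent a.s.;
\item[(ii)] the network $(\PATH,N)$ is recurrent a.s.;
\item[(iii)] the network $(G(\X),\Nb)$ is recurrent.
\end{itemize}
\end{maintheorem}

\begin{remark}
This is \cite[Theorem 1]{BH} with the hypothesis of a stationary measure removed. In \cite[\S8]{BH} that hypothesis is replaced, for part (i), by a condition on the directed graph of possible transitions. We need neither condition.
\end{remark}

\subsection{Comments}\label{s:comments}
\begin{enumerate}
\item A transient irreducible chain need not have a stationary measure. The standard example lives on $\{0,1,2,\ldots\}$ and has $P(k,k+1)=p_k=1-P(k,0)$, where $p_k\in(0,1)$ and $\prod_k p_k>0$. Stationarity would give $\pi(k)=\pi(0)\prod_{j<k}p_j$ and $\pi(0)=\pi(0)(1-\prod_k p_k)$, whence $\pi\equiv 0$.

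\item Our test functions have a probabilistic meaning, which the proof does not use. Let $g(x)$ be the expected number of visits to $x$. The kernel $\check P(y,x):=g(x)P(x,y)/g(y)$ defines a chain which is killed with probability $1/g(o)$ at each visit to $o$. The test function $f_K$ of \eqref{e:fK} is the probability that this reversed chain dies before it leaves $K$. Thus time is reversed with respect to $g$, which is always available, instead of with respect to a stationary measure.

\item The Markov property enters through \eqref{e:energyN} and \eqref{e:laststep}. It cannot be dispensed with: a deterministic path can cross all the edges of $\Z^3$, shell by shell, and still visit each vertex only finitely often.
\end{enumerate}

\subsection{Related work}\label{s:related}

Part (i) for SRW on a locally finite graph was proved by Benjamini and Gurel-Gurevich \cite{BGG}, using martingale estimates for the squared increments of the voltage along the path. Benjamini, Gurel-Gurevich and Lyons \cite{BGL} proved all three parts for reversible chains on locally finite graphs; see also \cite[Ch.~9]{LP}. They subdivide edges at a level of the voltage and bound the capacity of the resulting level set. As that set may be infinite, their proof of part (iii) also uses a Doob transform and a convergence theorem of Ancona, Lyons and Peres \cite{ALP}. A quantitative version for SRW is in \cite{BGS}. For the related question of when a path has infinitely many cut-times, see \cite{BGS,HH}.

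The closest work is \cite{BH}, which contains the only earlier proof we know for non-reversible chains. It adapts the scheme of \cite{BGL}, with the subdivision carried out by constructing an auxiliary chain and its time-reversal. It relies on the non-reversible potential theory of Gaudilli\`ere and Landim \cite{GL}, on \cite{ALP}, and on an approximation lemma for flows from \cite[Ch.~9]{LP}. None of these tools is used here.

Two ideas are taken from the earlier proofs. The first, from \cite{BGL}, is that (iii) implies (ii) and (i) because energy is linear in the weights. The second, from \cite{BGG,BGL}, is that a uniform bound on the capacities of finite sets already forces recurrence. Our Lemma \ref{lem:bounded} is a variant of that principle (see \cite[Lemma 2.3]{BGL}), proved here without flows. In addition, reversing a chain with respect to its Green function is classical \cite{Hunt}, and the calculation in \S\ref{s:proof} is akin to the usual evaluation of the energy of a voltage, as in \cite{GL}. What we believe to be new is the use of the test functions \eqref{e:fK}, whose energy in the network $(G(\X),\Nb)$ can be computed exactly.

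\subsection{Organization of this work}

Notation and the standard criterion for recurrence are collected in \S\ref{s:defs}. In \S\ref{s:overview} we introduce the test functions and deduce Theorem \ref{thm:1} from a formula for their energy, Proposition \ref{p:main}. That formula is verified in \S\ref{s:proof}. Finally, \S\ref{s:relax} records that irreducibility is not needed either.

\section{Some definitions related to networks}\label{s:defs}

Let $(G,c)$ be a network with vertex set $V$. For finitely supported $\varphi,\psi:V\to\R$ put
\[
\En_c(\varphi,\psi):=\frac12\sum_{x,y}c(x,y)\,(\varphi(x)-\varphi(y))\,(\psi(x)-\psi(y)).
\]
The sum converges absolutely, since $\psi$ is bounded and
\begin{equation}\label{e:dom}
\sum_{x,y}c(x,y)\,|\varphi(x)-\varphi(y)|\le 2\sum_x c_x|\varphi(x)|<\infty .
\end{equation}
The \textbf{energy} of $\varphi$ is $\En_c(\varphi):=\En_c(\varphi,\varphi)$, and the \textbf{capacity} of a vertex $o$ is
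\[
\con(o;c):=\inf\{\En_c(\varphi):\ \varphi \text{ is finitely supported and } \varphi(o)=1\}\in[0,\infty).
\]
The only fact about networks that we need is the easy half of the Dirichlet principle (see, e.g., \cite[Ch.~2]{LP}):\footnote{Here is the usual proof, which allows infinite degrees. Let $\varphi$ have finite support $K$, with $\varphi(o)=1$. Let $h(x)$ be the probability that the network walk from $x$ hits $o$ before $V\setminus K$. The function $Lh(x):=\sum_y c(x,y)(h(x)-h(y))$ vanishes on $K\setminus\{o\}$, and $Lh(o)\ge c_o\,p$, where $p$ is the probability that the walk from $o$ never returns. Since $\En_c(\psi,h)=\sum_x\psi(x)Lh(x)$ for finitely supported $\psi$, we have $\En_c(\varphi,h)=\En_c(h)=Lh(o)$. Hence $0\le\En_c(\varphi-h)=\En_c(\varphi)-Lh(o)$, and so $c_o\,p\le\con(o;c)$.}
\begin{equation}\label{e:DP}
\con(o;c)=0\quad\Longrightarrow\quad (G,c)\text{ is recurrent.}
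\end{equation}

Now let $\X$ be as in Theorem \ref{thm:1}, and let $g(x):=\sum_{m\ge0}\Pr_o[X_m=x]$ be its \textbf{Green function}. Irreducibility and transience give $0<g(x)<\infty$ for all $x$. The sum $\sum_yN(x,y)$ is at most twice the number of visits to $x$, so its mean is at most $2g(x)$. Therefore $(G(\X),\Nb)$ is a network, and a.s.\ so is $\PATH$, with either the weights $N$ or unit weights. For $x\ne y$ we have $\Nb(x,y)=g(x)P(x,y)+g(y)P(y,x)$. Loops contribute no energy, and thus
\begin{equation}\label{e:energyN}
\E_o[\En_N(\varphi)]=\En_{\Nb}(\varphi)=\sum_{x,y}g(x)P(x,y)\,(\varphi(x)-\varphi(y))^2 .
\end{equation}

\section{Proof of Theorem \ref{thm:1}}\label{s:overview}

For a finite set $K\subseteq V$ containing $o$, define
\begin{equation}\label{e:fK}
g_K(x):=\sum_{m\ge0}\Pr_o[X_0,\ldots,X_m\in K,\ X_m=x],
\qquad f_K(x):=\frac{g_K(x)}{g(x)} .
\end{equation}
So $f_K(x)$ is the share of the expected number of visits to $x$ that is accumulated before the chain first leaves $K$. It lies in $[0,1]$ and vanishes outside $K$. The proof rests on the following identity.

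\begin{proposition}\label{p:main}
For every finite set $K\subseteq V$ containing $o$,
\[
\En_{\Nb}(f_K)=2f_K(o)-f_K(o)^2\le 1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1}, given Proposition \ref{p:main}]
Take finite sets $K_n\ni o$ increasing to $V$. Every finite initial segment of the trajectory lies in $K_n$ for all large $n$, so $g_{K_n}\uparrow g$ by monotone convergence. Hence the functions $f_{K_n}$ tend to $1$ pointwise, while their energies are at most $1$. Lemma \ref{lem:bounded} below gives $\con(o;\Nb)=0$, and (iii) follows from \eqref{e:DP}.

Next, choose finitely supported functions $\varphi_j$ with $\varphi_j(o)=1$ and $\En_{\Nb}(\varphi_j)\to0$. By \eqref{e:energyN},
\[
\E_o\Bigl[\inf_j\En_N(\varphi_j)\Bigr]\le\inf_j\En_{\Nb}(\varphi_j)=0 .
\]
Restricting the $\varphi_j$ to $\PATH$, we see that a.s.\ $o$ has capacity zero in $(\PATH,N)$. As $N\ge1$ on the edges of $\PATH$, the same is true for unit weights. Now \eqref{e:DP} yields (ii) and (i).
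\end{proof}

\begin{lemma}[cf.\ \cite{BGL}, Lemma 2.3]\label{lem:bounded}
Let $o$ be a vertex of a network $(G,c)$. Suppose that there are finitely supported functions $f_n:V\to[0,1]$ with $f_n\to1$ pointwise and $\En_c(f_n)\le1$ for all $n$. Then $\con(o;c)=0$.
\end{lemma}

\begin{proof}
Write $\kappa:=\con(o;c)$. By scaling, $\kappa\,\psi(o)^2\le\En_c(\psi)$ for every finitely supported $\psi$. Fix a finitely supported $\varphi$ with $\varphi(o)=1$, and take $\psi=\varphi+\kappa f_n$. This gives
\[
\kappa\,(1+\kappa f_n(o))^2\le\En_c(\varphi)+2\kappa\,\En_c(\varphi,f_n)+\kappa^2 .
\]
The differences $f_n(x)-f_n(y)$ lie in $[-1,1]$ and tend to $0$, so $\En_c(\varphi,f_n)\to0$ by \eqref{e:dom} and dominated convergence. Letting $n\to\infty$ and then taking the infimum over $\varphi$, we get $\kappa(1+\kappa)^2\le\kappa+\kappa^2$. That is, $\kappa^2+\kappa^3\le0$, and so $\kappa=0$.
\end{proof}

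\section{Proof of Proposition \ref{p:main}}\label{s:proof}

Decomposing a visit to $y$ according to the preceding state, the Markov property gives
\begin{equation}\label{e:laststep}
\begin{aligned}
\sum_x g(x)P(x,y)&=g(y)-\Ind{y=o} &&\text{for } y\in V,\\
\sum_x g_K(x)P(x,y)&=g_K(y)-\Ind{y=o} &&\text{for } y\in K.
\end{aligned}
\end{equation}
Write $f:=f_K$, so that $gf=g_K$, and let $S:=\sum_{x\in K}g(x)f(x)^2<\infty$. Then
\begin{align*}
\sum_{x,y}g(x)P(x,y)\,f(x)^2&=S,\\
\sum_{x,y}g(x)P(x,y)\,f(y)^2&=\sum_{y\in K}\bigl(g(y)-\Ind{y=o}\bigr)f(y)^2=S-f(o)^2,\\
\sum_{x,y}g(x)P(x,y)\,f(x)f(y)&=\sum_{y\in K}\bigl(g_K(y)-\Ind{y=o}\bigr)f(y)=S-f(o).
\end{align*}
The first line uses $\sum_yP(x,y)=1$. The second and third use the two equations in \eqref{e:laststep}, respectively, and the fact that $f$ vanishes outside $K$. All three sums have non-negative terms and are finite, so we may expand the square in \eqref{e:energyN}:
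\[
\En_{\Nb}(f)=S+\bigl(S-f(o)^2\bigr)-2\bigl(S-f(o)\bigr)=2f(o)-f(o)^2 .
\]
The right-hand side equals $1-(1-f(o))^2$, which is at most $1$. \qed

\section{Relaxing the assumption of irreducibility}\label{s:relax}

\begin{claim}
Let $\X$ be a Markov chain on a countable state space, started at $o$, and let $V$ be the set of states accessible from $o$. If every state in $V$ is transient, then (i)--(iii) of Theorem \ref{thm:1} hold for $\X$, viewed as a chain on $V$.
\end{claim}

\begin{proof}
The chain never leaves $V$, and $0<g(x)\le\sum_{m\ge0}P^m(x,x)<\infty$ for all $x\in V$. The graph $G(\X)$ on $V$ is connected, since each of its vertices can be reached from $o$. Irreducibility and transience were used above only to obtain this connectedness and the bounds $0<g<\infty$, so the same proof applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALP}
A.~Ancona, R.~Lyons and Y.~Peres.
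\newblock Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths.
\newblock {\em Ann. Probab.}, 27(2):970--989, 1999.

\bibitem{BGG}
I.~Benjamini and O.~Gurel-Gurevich.
\newblock Almost sure recurrence of the simple random walk path.
\newblock arXiv:math/0508270, 2005.

\bibitem{BGL}
I.~Benjamini, O.~Gurel-Gurevich and R.~Lyons.
\newblock Recurrence of random walk traces.
\newblock {\em Ann. Probab.}, 35(2):732--738, 2007.

\bibitem{BGS}
I.~Benjamini, O.~Gurel-Gurevich and O.~Schramm.
\newblock Cutpoints and resistance of random walk paths.
\newblock {\em Ann. Probab.}, 39(3):1122--1136, 2011.

\bibitem{BH}
I.~Benjamini and J.~Hermon.
\newblock Recurrence of Markov chain traces.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(1):734--759, 2020. arXiv:1711.03479.

\bibitem{GL}
A.~Gaudilli\`ere and C.~Landim.
\newblock A Dirichlet principle for non reversible Markov chains and some recurrence theorems.
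\newblock {\em Probab. Theory Related Fields}, 158(1--2):55--89, 2014.

\bibitem{HH}
N.~Halberstam and T.~Hutchcroft.
\newblock Most transient random walks have infinitely many cut times.
\newblock arXiv:2203.01540, 2022.

\bibitem{Hunt}
G.~A. Hunt.
\newblock Markoff chains and Martin boundaries.
\newblock {\em Illinois J. Math.}, 4:313--340, 1960.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
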